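\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{slashed}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Conformal multiplets of QCD in $d$ dimensions}

\vspace*{1cm}

\textbf{Abstract}\\[10pt]
\parbox[t]{0.9\textwidth}{
Gauge-invariant operators of critical QCD in $d=4-2\epsilon$ dimensions are known to satisfy conformal Ward identities.
Since the theory is not unitary, it does not follow that they form conformal families.
We prove, to all orders in $\epsilon$ and $1/N_f$, that every operator of zero baryon number is a sum of derivatives of primaries,
and that the only nontrivial short multiplets are those of the flavor currents, the energy-momentum tensor and the Chern forms.
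For tensors whose Young diagrams have at most three rows the result holds at fixed $N_f$.
All evanescent operators are kept, and the anomalous dimension matrix is not assumed to be diagonalizable.}
\end{center}

\vspace*{1cm}

\noindent{\large\bf 1.}~
The beta-function of massless QCD in $d=4-2\epsilon$ dimensions has a zero at a coupling of order $\epsilon$.
Braun, Manashov, Moch and Strohmaier~\cite{BMMS} proved that at this point the correlators of gauge-invariant operators obey conformal
Ward identities in which only gauge-invariant operators appear. This symmetry is a practical tool. It determines the mixing of twist-two
operators with total derivatives~\cite{BM,BMMS16,CJSW}, and it is used to isolate their descendants in the operator product expansion~\cite{BJM}.

To use the symmetry beyond leading twist one needs more than the Ward identities. One has to know that every operator can be expanded in
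primaries and their derivatives. It is noted in Ref.~\cite{BMMS} that repeated conformal variation of any operator ends in a primary.
It does not follow that the original operator can be recovered by differentiating primaries. In a unitary theory this is guaranteed by
positivity of the norm~\cite{TASI}. Without unitarity it can fail, and it does fail in some free higher-derivative theories~\cite{BH}.
Theories in non-integer dimensions, gauge theories included, contain states of negative norm~\cite{HRR,JRYY}. Moreover, four-quark operators
mix with infinite towers of evanescent ones~\cite{DG,DPS,JM}, see also~\cite{SSSU}. The existence of a basis of operators with definite scaling
dimensions, which is a proviso in Ref.~\cite{BMMS}, therefore cannot be taken for granted. To our knowledge the multiplet structure of critical QCD
has not been established beyond twist two. In this letter we determine it for arbitrary twist.

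To state the result, consider gauge-invariant local operators of zero baryon number, other than the unit operator, modulo BRST variations and
equation of motion (EOM) operators. An irreducible $O(d)$ tensor is labelled by a Young diagram, which we call its \emph{type}.
Diagrams with any number of rows occur for non-integer $d$, while those that survive in four dimensions have at most four.
An operator is called \emph{primary} if the special conformal generator annihilates it. It need not have a definite scaling dimension.
We work to all orders in one of two formal expansions:
\begin{itemize}
\item[A.] in $\epsilon$, for any fixed $N_c\ge2$ and $N_f\ge1$ with $\beta_0=\frac{11}3N_c-\frac23N_f\neq0$;
\item[B.] in $\epsilon$ and $1/N_f$, for any fixed $N_c\ge2$.
\end{itemize}
Division by a nonzero series is allowed. We will prove the following statements.
\begin{itemize}
\item[(i)] \emph{Every operator is, in exactly one way, the sum of a primary and a total derivative.}
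In case A this holds for types with at most four rows, and in case B for all types.
\item[(ii)] \emph{Every operator is a finite sum of primaries and their derivatives. This representation is unique up to the relations}
\begin{align}\label{short}
\partial^\mu J_\mu=0\,, && \partial^\mu T_{\mu\nu}=0\,, && \partial_{[\nu}\,\omega_{\mu_1\ldots\mu_{2k}]}=0
\end{align}
\emph{and their derivatives.} Here $J$ stands for the flavor currents and $T$ is the energy-momentum tensor.
In case A this holds for types with at most three rows, to which the last relation does not contribute, and in case B for all types.
\item[(iii)] \emph{The primary forms $\omega$ of rank $2k$ are in one-to-one correspondence with the invariant polynomials of degree $k$ on $su(N_c)$.
They reduce at lowest order to the Chern forms, such as $\mathrm{tr}\,F\wedge\ldots\wedge F$, and have scaling dimension exactly $2k$} (case B).
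\end{itemize}

These statements do not follow from symmetry alone. If the anomalous dimension of a non-conserved twist-two operator vanished,
its divergence would be both a primary and a total derivative, contradicting (i). This almost happens.
The evanescent twist-two operator $\bar q\,\gamma_{[\mu_1}\cdots\gamma_{\mu_5]}D_\nu q$ of type $(2,1,1,1,1)$ has zero anomalous dimension at one loop,
and the degeneracy is lifted only at the next order, see the Appendix. The task is to control all such coincidences.

The tools we use are known. Position-dependent couplings come from the local renormalization group~\cite{JO,Osborn},
see~\cite{Reehorst,BPS} for recent applications in non-integer dimensions. Separating multiplets by a Casimir operator is a standard device of
representation theory. The dimensions at which a single multiplet degenerates are listed, for integer $d$, in Ref.~\cite{PTY}, and the recombination
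of multiplets in the $\epsilon$-expansion is discussed in Ref.~\cite{RT}. For $k=2$, statement (iii) is a counterpart of the non-renormalization of the
topological charge density~\cite{BMS,LW}. Protected closed forms also occur in sigma models~\cite{DCR}.

\vspace*{0.2cm}

\noindent{\large\bf 2.}~
Let us first fix the notation. We absorb the coupling in the fields, $D_\mu=\partial_\mu-iA_\mu$, and write the bare Euclidean action as
\begin{align}\label{S}
S=\int \frac{d^dx}{g_0^2}\,\Big\{\frac14F^a_{\mu\nu}F^{a,\mu\nu}+\frac12\,\bar q\overleftrightarrow{\slashed{D}}q
+s\Big[\bar c^a\Big(\partial^\mu A^a_\mu+v^\mu A_\mu^a+\frac{\xi}2\, b^a\Big)\Big]\Big\}\,.
\end{align}
Here $s$ is the BRST operator and $b=s\bar c$. The parameters $g_0$, $\xi$ and $v^\mu$ may depend on $x$.
For constant $g_0$, $\xi$ and $v=0$ this is QCD in a covariant gauge. The renormalized coupling $a$, whose power counts loops, is defined in the
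minimal subtraction scheme by $a_0\equiv g_0^2/(4\pi)^2=M^{2\epsilon}a\,Z_a(a)$. Its beta-function and critical value are
\begin{align}
\beta(a)=-2a\big(\epsilon+\gamma_g(a)\big)\,,&& \gamma_g=\beta_0a+O(a^2)\,,&& a_*=-\epsilon/\beta_0+O(\epsilon^2)\,.
\end{align}

The operators are built from field strengths and bilinears $\bar q\,\Gamma^{(p)}t\,q$, with covariant derivatives acting on any of the fields and color indices
contracted in any invariant way. The antisymmetrized products $\Gamma^{(p)}$ of $p=0,1,2,\ldots$ gamma-matrices are all independent, and $t$ is a flavor matrix.
In case B we take $t$ to be a combination of the unit matrix and of matrices that act on a fixed finite set of flavors.
A monomial with $\kappa$ bilinears, $k$ field strengths and $l$ derivatives has canonical dimension $\Delta=3\kappa+2k+l$. Apart from the unit operator, $\Delta\ge3$.
We choose a $d$-independent basis $\cO_i$ of monomials modulo EOMs.

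We rely on the standard theorem on the renormalization of gauge-invariant operators~\cite{JL,Collins,BBH}. It states that the renormalized operators have the form
\begin{align}\label{Z}
[\cO_i]=\sum_j Z_{ij}\,\cO_j+\text{BRST}+\text{EOM}\,,
\end{align}
where $Z$ does not depend on the gauge and only finitely many $j$ contribute at each order in $a$.
From now on the last two terms are dropped.
The theorem applies to $x$-dependent parameters as well. Their derivatives are BRST-invariant external fields of positive dimension, so the counterterms remain local and
are classified by the same cohomology. The only new field-dependent gauge-invariant counterterm that power counting allows in the action is
$\partial_\mu f(a)\,\bar q\gamma^\mu q$, and it is forbidden by charge conjugation. Thus the relation between $a_0(x)$ and $a(x)$ holds pointwise, and
\begin{align}
Z=Z(a)+Z^\mu(a)\,\partial_\mu\ln a+\ldots
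\end{align}
is a polynomial in the derivatives of $\ln a$. It is independent of $\xi$ and $v$, which enter only the BRST-exact part of~\eqref{S}.

We also need some tensor algebra. For generic $d$ every tensor is a sum of irreducible ones~\cite{Wenzl,BR}. The projectors are rational in $d$ and may have poles at $\epsilon=0$.
On the type $\lambda$, with rows $\lambda_1\ge\lambda_2\ge\ldots$ and $|\lambda|$ boxes, the quadratic Casimir operator of $O(d)$ equals
\begin{align}\label{c}
c(\lambda)=\sum_i\lambda_i(\lambda_i+d-2i)=\sum_{\text{boxes}}\big(d-1+2\,\mathrm{col}-2\,\mathrm{row}\big)\,.
\end{align}
The product of a type $\rho$ with a symmetric tensor of rank $n$ is given by the Pieri rule~\cite{KT}. It contains $\lambda$ only if $\lambda$ is obtained from $\rho$ by removing $n_-$ boxes
from distinct columns and then adding $n_+$ boxes to distinct columns, where
\begin{align}\label{pieri}
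n=n_++n_-+2n_0\,,\qquad n_0=0,1,2,\ldots
\end{align}
This relation is symmetric in $\rho$ and $\lambda$, and their numbers of rows differ by at most one.

Finally, a nonzero operator of dimension $\Delta$ and type $\rho$ has twist
\begin{align}\label{twist}
\tau\equiv\Delta-\rho_1\ge2\,.
\end{align}
Indeed, it survives the contraction of $\rho_1$ indices with one and the same null vector. Each $\Gamma^{(p)}$, field strength or derivative can absorb this vector at most once.
Hence $\rho_1\le\kappa+k+l$ and $\tau\ge2\kappa+k\ge2$. Twist-two operators contain exactly two fields, so that for given $\Delta$ and $\rho$ they form a finite-dimensional space.

\vspace*{0.2cm}

\noindent{\large\bf 3.}~
We need the conformal algebra as a set of operator identities, and not only inside correlation functions.
Let $\zeta$ be a conformal Killing vector and $\chi=(\partial\zeta)/d$, so that $\chi=1$ for the dilatation and $\chi=2x^\mu$ for a special conformal transformation.
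As in Ref.~\cite{BMMS}, we transform $A,q,\bar q,c,\bar c$ with the weights $1,\frac32,\frac32,0,2$, and we give $b$ the weight $2$.
These transformations commute with $s$. The gauge-invariant part of the expression in braces in~\eqref{S} is then a scalar of weight four for any $d$.
The same is true of the gauge-fixing part if $\xi$ has weight zero and $v_\mu$ transforms as a vector of weight one with the additional shift $(d-2)\partial_\mu\chi$.
This shift cancels the term $-(d-2)A^\mu\partial_\mu\chi$ in the variation of $\partial^\mu A_\mu$. The action is therefore exactly invariant, provided that
\begin{align}\label{da}
\delta a_0=\big(\zeta\partial+2\epsilon\chi\big)a_0\,,\qquad\text{i.e.}\qquad \delta a=(\zeta\partial) a-\chi\,\beta(a)\,.
\end{align}

Let $\delta$ act on both the fields and the parameters. In terms of bare quantities these variations are classical. They obey the commutation relations of the conformal algebra
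and map EOMs into EOMs. Rewriting them in terms of $a$ and $[\cO_i]$ is a change of variables and does not affect the algebra.

Denote by $\mathcal W$ the space of linear combinations of the $[\cO_i]$ whose coefficients are polynomials in the derivatives of $\ln a$ and power series in $a$ and $\epsilon$, without poles.
This space is invariant under $\delta$. To see this, note that the transformed action belongs to the family~\eqref{S} and has finite Green functions, namely the original ones at transformed points.
It thus corresponds to finite values of the renormalized parameters, as Eq.~\eqref{da} shows explicitly for $a$.
The operator $[\cO_i]$ made of the transformed fields and parameters is finite in the transformed theory. It is then finite in the original theory too, since the two differ by a change of integration variables.
Hence $\delta[\cO_i]$ is finite, and its expansion in the $[\cO_j]$ has no poles, because a pole at the lowest order in $a$ at which one occurs could not cancel.
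For the same reason $\mathcal W$ is closed under differentiation and contraction of indices.

Let $\mathcal I\subset\mathcal W$ be spanned by the terms that contain a factor $a-a_*$ or a derivative of $\ln a$.
Since $\beta(a)/a$ is divisible by $a-a_*$, Eq.~\eqref{da} shows that $\mathcal I$ is invariant as well.
The conformal algebra therefore acts on $\mathcal W/\mathcal I$, which is the space of operators at the critical point.
We write $\PP_\mu=\partial_\mu$, $\DD$ and $\KK_\mu$ for the translation, dilatation and special conformal variation of an operator at $x=0$. They satisfy
\begin{gather}
[\DD,\PP_\mu]=\PP_\mu\,,\qquad [\DD,\KK_\mu]=-\KK_\mu\,,\qquad [\PP_\mu,\PP_\nu]=[\KK_\mu,\KK_\nu]=0\,,\notag\\
[\KK_\mu,\PP_\nu]=2g_{\mu\nu}\DD-2\Sigma_{\mu\nu}\,,\label{alg}
\end{gather}
where $\Sigma_{\mu\nu}$ is the spin generator, $\Sigma_{\mu\nu}X_\alpha=g_{\nu\alpha}X_\mu-g_{\mu\alpha}X_\nu$. Their matrices in the basis $[\cO_i]$ are
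\begin{align}\label{DK}
\DD=\Delta+\gamma\,,\qquad \gamma=-\beta\,\partial_aZ\,Z^{-1},\qquad
\KK_\mu=\Big(ZK^{(0)}_\mu-\frac{2\beta}{a}Z_\mu\Big)Z^{-1},
\end{align}
where $K^{(0)}_\mu$ is the classical variation of the monomials, and the poles are cancelled before setting $a=a_*$.
The variations of $\xi$ and $v$ produce only BRST insertions, so these are the generators that enter the Ward identities of Ref.~\cite{BMMS}.

The elements of $\mathcal W/\mathcal I$ are series in $\epsilon$ with finitely many operators at each order.
An $\ell$-loop coefficient is a polynomial of degree at most $\ell$ in $N_f$, and $a_*N_f=\frac32\epsilon\,(1+\ldots)$. Thus in case B all the above matrices are power series in $\epsilon$ and $1/N_f$,
and we admit operators given by such double series.
We denote by $V$ the part of this space with $\Delta\ge3$, with division by nonzero numerical series allowed.
It is invariant, since $\KK$ lowers $\Delta$ by one and there are no operators with $\Delta=2$.
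We write $V_{\Delta,\rho}$ for the operators of dimension $\Delta$ and type $\rho$, and $V^{(n)}=\PP^nV$ for the span of all $n$-th derivatives.

The currents $J_\mu=[\bar q\gamma_\mu t q]$ are conserved and primary. The energy-momentum tensor is finite and conserved, and its trace is proportional to $\beta(a)$~\cite{CDJ}.
At the critical point it is therefore a conserved operator $T$ of type $(2)$. It is primary, because $\KK T$ could only be the singlet current, which has the opposite charge parity.

\vspace*{0.2cm}

\noindent{\large\bf 4.}~
Our main tool is the operator $\LL=\PP^\mu\KK_\mu$. It preserves the dimension and the type, annihilates primaries, and maps $V$ into $V^{(1)}$.
On operators of type $\lambda$ the quadratic Casimir operator of the algebra~\eqref{alg} reads $\DD(\DD-d)+c(\lambda)-\LL$.
It commutes with $\PP$ and $\KK$. For $X\in V_{\Delta,\rho}$ and $\cO\in V_{\Delta+n,\lambda}$ this gives
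\begin{align}
\LL\,(\PP^nX)_\lambda&=\big(\PP^n(G+\LL)X\big)_\lambda\,,\label{LP}\\
(\KK^n\LL\,\cO)_\rho&=(G+\LL)(\KK^n\cO)_\rho\,,\label{LK}
\end{align}
where a subscript denotes an irreducible component and
\begin{align}\label{G}
G=n(2\DD+n-d)+c(\lambda)-c(\rho)\,.
\end{align}
For $n=1$, $G$ is also the value of $2g_{\mu\nu}\DD-2\Sigma_{\mu\nu}$ on the component $\lambda$ of the product of $\rho$ with a vector. By~\eqref{alg},
\begin{align}\label{prot}
\KK X=0\,,\quad (\PP X)_\lambda=0\qquad\Longrightarrow\qquad GX=0\,.
\end{align}
In particular, $J$ and $T$ have dimensions $d-1$ and $d$.

We have to find out when $G$ is invertible. Write $\DD=\Delta-2\epsilon Y$. The operator $Y=-\gamma(a_*)/(2\epsilon)$ is a power series, and it commutes with $\PP$, $\KK$ and all operations on indices.
Equations~\eqref{c} and~\eqref{pieri} give
\begin{align}\label{G0}
G&=G_0-4\epsilon\,\big(nY-n_--n_0\big)\,,\\
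G_0&=n(2\Delta+n-4)+3(n_+-n_-)+2\sum_{\rm added}(\mathrm{col}-\mathrm{row})-2\sum_{\rm removed}(\mathrm{col}-\mathrm{row})\,.\notag
\end{align}
Let $h$ be the number of rows of $\lambda$. The boxes in each sum lie in distinct columns. Hence the first sum is at least $\frac12n_+(n_++1)-n_+h$, and the second is at most
$n_-\rho_1-\frac12n_-(n_-+1)$. It follows that
\begin{align}\label{bound}
G_0\ge n_-\big(2\tau-6+n+n_-\big)+n_+\big(2\Delta-2h+n+n_+\big)+2n_0\big(2\Delta+n-4\big)\,.
\end{align}
Suppose that $h\le\Delta+1$ or $n_+=0$. Since $\tau\ge2$ and $\Delta\ge3$, all three terms are then non-negative. For $n\ge1$, $G_0$ can vanish only if $n=1$ and one of the following holds:
\begin{itemize}
\item[(I)] $\tau=2$, and $\lambda$ is obtained by removing a box from the first row of $\rho$. This is the divergence of a twist-two operator.
\item[(II)] $\rho$ has $\Delta$ rows, and $\lambda$ is obtained by adding a box to the first column. Here $G=2(\DD-\Delta)$.
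\end{itemize}

Call a type \emph{admissible} if it has at most four rows in case A. In case B every type is admissible. Let $\lambda$ be admissible. We treat the two cases in turn.
\begin{itemize}
\item In case A we have $h\le4\le\Delta+1$. If $G_0\ne0$, then $G$ is inverted by a geometric series in $\epsilon Y$. Otherwise we are in the situation (I) or (II).
The latter requires $\Delta=3$, so that $X$ is the three-form $[\bar q\,\Gamma^{(3)}tq]$, i.e.\ the axial current. Its dimension is $d-1+O(\epsilon^2)$, see Eq.~\eqref{qq}.
Thus $G=-4\epsilon+O(\epsilon^2)$ is invertible on this finite-dimensional space.

\item In case B the bound~\eqref{bound} is not sufficient, since multiquark operators of a given dimension can have arbitrarily many rows. We use the second term in~\eqref{G0}.
At $\epsilon=1/N_f=0$ only the one-loop diagrams proportional to $N_f$ contribute to $Y$, and there are two kinds.
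A quark loop that is not attached to the operator renormalizes $g_0$. In the normalization~\eqref{S} it adds $2\gamma_g=-2\epsilon$ to $\gamma$ for each bilinear and nothing for the gluon fields.
A bilinear with $t=1$ that is closed on itself produces monomials with one bilinear less.
Hence on monomials, before the EOMs are imposed,
\begin{align}
Y\big|_{\epsilon=1/N_f=0}=\kappa+(\text{terms that lower }\kappa)\,.
\end{align}
This operator is annihilated by the polynomial $\prod_{\kappa\le\Delta/3}(y-\kappa)$, and its kernel is spanned by the purely gluonic monomials.
Both properties survive in the quotient by the EOMs.

Expanding the resolvent in $\epsilon$ and $1/N_f$, we obtain exact projectors $\Pi_\kappa=\oint\frac{dy}{2\pi i}(y-Y)^{-1}$, where the contour encircles $y=\kappa$.
They commute with $\PP$, $\KK$ and the operations on indices. Thus $V$ is a direct sum of invariant sectors $\Pi_\kappa V$, which we consider separately.
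In each of them $Y-\kappa$ vanishes at lowest order. Therefore $G$ is inverted by a series in $Y-\kappa$, unless
\begin{align}
G_0=0\qquad\text{and}\qquad n\kappa=n_-+n_0\,.
\end{align}
By~\eqref{pieri} the second equation has only two solutions. The first is $\kappa=1$, $n=n_-$. Then $n_+=0$, and we are in the situation (I).

The second solution is $\kappa=0$, $n=n_+$. The sector $\kappa=0$ is spanned by the operators $\Pi_0[m]$, with $m$ a gluonic monomial. This is true at lowest order and hence, by iteration, at all orders.
Apart from factors of the metric tensor, $m$ has at most $\Delta$ free indices, so that $|\rho|\le\Delta$ in this sector.
It follows that $h\le\Delta+1$, and we are in the situation (II) with $\rho$ a single column of $\Delta$ boxes.
\end{itemize}

Denote by $W_\Delta$ the space found in the last step, i.e.\ the $\Delta$-forms of dimension $\Delta$ in the sector $\kappa=0$.
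By the Bianchi identity, total antisymmetrization annihilates every gluonic monomial with $\Delta$ free indices that contains a derivative.
What remains are the Chern forms $m$, and the corresponding $\omega=\Pi_0[m]$ are independent because they are so at lowest order.
Thus $W_\Delta=0$ for odd $\Delta$, and $W_{2k}$ is isomorphic to the space of invariant polynomials of degree $k$.
The exterior derivative of $\omega\in W_{2k}$ lies in $W_{2k+1}$ and so vanishes.
The components of $\KK\omega$ have dimension $2k-1$ and therefore at most $2k-1$ boxes. They lie in $W_{2k-1}$ and vanish too.
Now~\eqref{prot} gives $\DD\,\omega=2k\,\omega$. This proves statement~(iii).

In the situation (I), $G=2(\DD-d+2-\rho_1)$. Modulo total derivatives this is twice the usual forward anomalous dimension matrix of twist-two operators.
We show in the Appendix that its kernel is spanned by $J$ and $T$, and that it is invertible on an invariant complement.

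The outcome is as follows. For admissible $\lambda$ and $n\ge1$, call $\rho$ \emph{regular} if $G$ has been inverted above by a series in $Y$.
Such an inverse commutes with $\PP$ and hence preserves all the spaces $V^{(m)}$.
\emph{The non-regular cases have $n=1$ and involve only finite-dimensional spaces of operators $X$. In these cases $G$ is invertible modulo total derivatives, except on direct summands spanned by $J$, $T$ or $\omega$,
for which $(\PP X)_\lambda=0$.}

\vspace*{0.2cm}

\noindent{\large\bf 5.}~
We can now prove statements (i) and (ii). Fix a dimension, an admissible type $\lambda$ and, in case B, a sector.

The first step is to show that $\LL$ is invertible on total derivatives of this type. The filtration $V^{(1)}\supset V^{(2)}\supset\ldots$ is finite at fixed dimension, and $\LL$ preserves it by~\eqref{LP}.
It is therefore enough to consider the part $Q_n$ of $V^{(n)}/V^{(n+1)}$ with the given quantum numbers. This space is spanned by the classes of $(\PP^nX)_\lambda$, with finitely many types $\rho$ for $X$.
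By~\eqref{LP}, $\LL$ acts on such a class as $G=G_\rho(Y)$.

Let $E\subset Q_n$ be the finite-dimensional subspace that comes from non-regular $\rho$. By the result of Sec.~4, $\LL$ maps $E$ onto itself, so it is invertible on $E$.
On $Q_n/E$ we have
\begin{align}
\prod_{\rho\ \text{regular}}\big(\LL-G_\rho(Y)\big)=0\,.
\end{align}
The operators $G_\rho(Y)$ commute with $\LL$. They are invertible on $Q_n$ and on its finite-dimensional invariant subspace $E$, hence on $Q_n/E$.
The constant term of this polynomial equation is thus invertible, and so is $\LL$. This completes the first step. Since $\LL V\subset V^{(1)}$, we conclude that for admissible types
\begin{align}\label{split}
V=\ker\LL\oplus V^{(1)}\,.
\end{align}
In particular, no nonzero primary of admissible type is a total derivative.

The second step is to show that $\LL\cO=0$ implies $\KK\cO=0$. Suppose not, and let $n\ge1$ be the largest integer with $\KK^n\cO\neq0$.
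A nonzero component $X=(\KK^n\cO)_\rho$ is primary, and Eq.~\eqref{LK} gives $GX=0$. Hence $\rho$ is non-regular, $n=1$, and $X$ equals $J$, a multiple of $T$, or $\omega$, up to a total derivative.
This total derivative is primary and of admissible type, so it vanishes. We exclude the three possibilities one by one.
\begin{itemize}
\item If $X=J$, then $\cO$ is a scalar of dimension four. Modulo EOMs the only such operator is $[F^2]$. It is a flavor singlet and is even under charge conjugation, whereas the singlet current is odd. Thus $X=0$.

\item If $X\propto T$, then $\cO$ is a vector of dimension five, and we may replace it by its flavor-singlet charge-even part. Modulo EOMs and the Bianchi identity, the singlet vectors of dimension five are
\begin{align}
\partial_\nu F^2,\qquad \bar q\gamma^\alpha F_{\alpha\nu}q\,,\qquad \bar q\,\Gamma^{(3)}_{\nu\alpha\beta}F^{\alpha\beta}q\,,\qquad
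\bar q\overleftarrow{D}{}^\alpha\gamma_\nu\overrightarrow{D}_\alpha q\,.
\end{align}
The last two are charge-odd. At lowest order the second one is proportional to the divergence of the quark part $T^q_{\mu\nu}$ of the energy-momentum tensor.
The charge-even vectors are therefore spanned, to all orders, by $\partial_\nu[F^2]$ and $\partial^\mu[T^q_{\mu\nu}]$. So $\cO$ is a total derivative, and it vanishes by~\eqref{split}.

\item If $X\in W_{2k}$, then $\cO\in W_{2k+1}=0$.
\end{itemize}
Thus $\ker\LL$ consists of primaries, and Eq.~\eqref{split} is statement~(i).

Now let $\lambda$ have at most three rows in case A, or be arbitrary in case B. All types $\rho$ related to $\lambda$ by the Pieri rule are then admissible.
An element of $V^{(n)}$ of type $\lambda$ is a finite sum of terms $(\PP^nX)_\lambda$. Applying (i) to each $X$, we write it as a sum of $n$-th derivatives of primaries and an element of $V^{(n+1)}$.
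Starting from $n=0$, the process ends after finitely many steps. This gives the expansion in statement~(ii).

It remains to prove uniqueness. Let $U$ be the space of all primaries, and consider the space of formal expressions $\PP^nu$, $u\in U$, on which the algebra acts according to~\eqref{alg}.
The left-hand sides of~\eqref{short} (the first two in case A) are annihilated by $\KK$ in this space, because their images under $\KK$ lie in $U$ and vanish in $V$.
Dividing out these expressions and their derivatives, we obtain a representation $\mathcal M$, graded by $n$, together with a map $\mathcal M\to V$ that commutes with the generators.

In $\mathcal M$ the operator $\LL$ acts on $(\PP^nu)_{\lambda'}$ exactly as $G$. Let $\lambda'$ be admissible and $n\ge1$.
By Sec.~4 and statement (i), $G$ is injective on an invariant complement in $U$ of the operators $J$, $T$ and $\omega$. On these operators themselves $G$ is a number, which is zero only for the components that have been divided out.
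Hence $\mathcal M$ contains no primaries of admissible type with $n\ge1$.

Suppose that a nonzero element of $\mathcal M$ of type $\lambda$ is mapped to zero. Applying $\KK$ as many times as possible, we obtain a nonzero primary that is mapped to zero.
Its type is admissible by the Pieri rule, since the $\KK_\mu$ commute. Its homogeneous parts are primary as well, so it must have $n=0$.
But for $n=0$ the map is the inclusion $U\subset V$. This contradiction completes the proof of statement~(ii).

\vspace*{0.2cm}

\noindent{\large\bf 6.}~
In conclusion, the gauge-invariant operators of critical QCD form conformal families in the sense of statements (i)--(iii), and the only shortening conditions are those in Eq.~\eqref{short}.
No diagonalization of $\gamma$ is needed. Jordan blocks and infinite towers, where they occur, are confined to the mixing of primaries with each other.

The proof is constructive. The primary part of an operator is $\cO-\LL^{-1}(\LL\cO)$, where the inverse is taken on total derivatives.
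By (i), the dilatation generator acts on primaries as the forward anomalous dimension matrix. By (ii), this matrix and $\KK$ determine the mixing with total derivatives at any twist, and
the descendants of twist-two operators separate from the remaining operators to all orders. Since $\gamma(a)$ is independent of $\epsilon$, these are also statements about the minimal subtraction
anomalous dimensions of four-dimensional QCD, with evanescent operators retained. The change of basis may contain negative powers of $\epsilon$.

All results are perturbative. We have not considered operators with nonzero baryon number, and at fixed $N_f$ we have not proved (i) beyond four rows or (ii) beyond three.
For sufficiently many rows this would require inverting $G$ on an infinite tower of multiquark operators without the help of the $1/N_f$ expansion.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
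\setcounter{equation}{0}

\section*{Appendix: Twist-two anomalous dimensions}

Let ``$+$'' denote contraction with a null vector and let $i,k,\ldots$ be transverse indices. By the counting below Eq.~\eqref{twist}, the twist-two operators with $\rho_1=j$ are, modulo total derivatives,
\begin{align}
\bar q\,\Gamma\, t\,D_+^{j-1}q\,,\quad \Gamma=\gamma_+\Gamma^{(p-1)}_{i_1\ldots i_{p-1}}\,,&& F^a_{+i}\,\big(D_+^{j-2}F_{+k}\big)^a\,.
\end{align}
The quark operators have the hook type $(j,1^{p-1})$ with $p$ rows, cf.~\cite{GKS}. The gluon operators have type $(j)$ or $(j,2)$ for even $j$, and $(j,1,1)$ for odd $j$.
On these operators $\DD=d-2+j+\gamma_j(a_*)$, where $\gamma_j$ is the anomalous dimension matrix for canonically normalized fields. Thus $G=2\gamma_j(a_*)$ in the situation (I).
For $j=1$ a box can be removed from the first row only if $p=1$, which gives the currents $J$. We have to show that for $j\ge2$ the only zero eigenvalue of $\gamma_j(a_*)$ is a simple one, that of $T$.

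The dependence on $p$ of the diagrams with one gluon line is easily found. The quark self-energy does not depend on $p$.
Neither do the diagrams with a gluon emitted from the operator, since $\gamma_+\slashed{k}\,\Gamma=2k_+\Gamma$.
The diagram with a gluon exchanged between the quarks contains $\gamma^\mu\slashed{k}\,\Gamma\slashed{k}\gamma_\mu\,k_+^{j-1}$. In its divergent part $k^\alpha k^\beta$ is replaced either by $g^{\alpha\beta}$ or by
terms that contain the null vector, and the latter drop out because $\gamma_+\Gamma=\Gamma\gamma_+=0$. This diagram therefore depends on $p$ only through the factor
\begin{align}\label{exch}
\gamma^\mu\gamma^\nu\,\Gamma\,\gamma_\nu\gamma_\mu=(d-2p)^2\,\Gamma\,.
\end{align}
Together with the known one-loop results~\cite{GW,AP,AM}, this gives the following coefficients of $a$ in $\gamma_j$. With $S_1=\sum_{l=1}^j1/l$ and $z=j(j+1)$,
\begin{align}\label{qq}
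\gamma_{qq}=2C_F\Big[4S_1-3-\frac{2(p-2)^2}{z}\Big]\,,&& \gamma_{gg}=8N_c\,(S_1-r)-2\beta_0\,,
\end{align}
where
\begin{align}
&\text{type }(j): && r=\frac1{j(j-1)}+\frac1{(j+1)(j+2)}\,, && \gamma_{qg}\gamma_{gq}=16C_FN_f\frac{(z+2)^2}{z^2(z-2)}\,,\notag\\
&\text{type }(j,1,1): && r=\frac2z\,, && \gamma_{qg}\gamma_{gq}=16C_FN_f\frac{z-2}{z^2}\,,\\
&\text{type }(j,2): && r=0\,, && \text{no quark operator.}\notag
\end{align}
For $j\ge2$ and $p\le4$ one has $\gamma_{qq}>0$, and $\gamma_{gg}>0$ in all cases. This settles the operators without quark-gluon mixing. For the singlet operators that mix, monotonicity in $j$ gives
\begin{align}
\gamma_{qq}\ge\frac{16}3C_F\,,&& \gamma_{gg}\ge\frac43N_f\,,&& 0<\gamma_{qg}\gamma_{gq}\le\frac{64}9C_FN_f\,,
\end{align}
with equality only for the type $(2)$. The determinant is thus positive for all other types. For the type $(2)$ it vanishes while the trace is positive, so the one-loop zero is simple.
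The exact matrix then has at most one zero eigenvalue, counted with multiplicity, and $T$ provides it. This is all that is needed in case A.

In case B the types with $p\ge5$ remain. They have no gluonic partners, but $\gamma_{qq}$ can vanish, as it does for $j=2$, $p=5$.
We use instead the term of order $1/N_f$ in $\gamma_j(a_*)$. For non-singlet operators it is given by the same diagrams, with the gluon propagator proportional to $g_{\mu\nu}/(k^2)^{w-1}$, $w=d/2$.
Gracey~\cite{Gracey} computed them separately for $p=1$, see Eqs.~(8), (12) and (13) there. Rescaling the exchange diagram according to~\eqref{exch}, we find that this term equals
\begin{align}\label{f}
f_{jp}(w)=\sum_{l=2}^j\frac1{w+l-2}+\frac{w-1}{2w}-\frac{(w-p)^2}{2(w+j-1)(w+j-2)}
\end{align}
times a nonzero function of $d$ that is independent of $j$ and $p$.
For singlet operators there are additional diagrams at this order, in which the operator sits in a quark loop attached by two gluons.
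Such a loop depends on one momentum and two gluon indices. It cannot be antisymmetric in five indices of the operator, so these diagrams vanish.

The rational function~\eqref{f} behaves as $(2j+p-3)/w$ at large $w$. For $j\ge2$ it is therefore not identically zero, and neither is its expansion around $w=2$. For example,
\begin{align}
f_{2p}=\frac{2(p+1)(d+1-p)}{d(d+2)}\,,
\end{align}
which for $p=5$ is of order $\epsilon$ but nonzero. Hence $\gamma_j(a_*)$ is invertible for all $j\ge2$ and $p\ge5$, as required.

\end{document}
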